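\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{krule}{Reduction Rule}
\newtheorem{brule}{Branching Rule}

\newcommand{\sat}{\operatorname{sat}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\nksat}{$(\nu(F)+k)$-\textsc{SAT}}
\newcommand{\nksc}{$(n-k)$-\textsc{Set Cover}}
\newcommand{\SC}{\textsc{Set Cover}}
\newcommand{\yes}{\textsc{Yes}}
\newcommand{\no}{\textsc{No}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Satisfying beyond the matching number in time $O^*(2^k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a CNF formula $F$, let $\nu(F)$ be the size of a largest matching between the variables and the clauses that contain them. One can always satisfy $\nu(F)$ clauses, and \nksat{} asks whether one can satisfy $\nu(F)+k$. Crowston et al.\ proved that this problem is fixed-parameter tractable, and the best known running time is $O^*(2.83^k)$, due to Alferov, Bliznets and Brilliantov (2024). Our main result is a randomized algorithm that runs in time $O^*(2^k)$ and polynomial space. Its core is an algorithm that decides in time $O^*(2^{n-t})$ whether $n$ elements can be covered by $t$ sets of a given family, with no restriction on the sizes of the sets.

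A base smaller than $2$ for \nksat{} would solve \SC{} in time $O^*((2-\eps)^n)$, which is an open problem. Assuming the recently announced subexponential algorithm for 3-SAT, we prove the converse: the base $2$ can be improved for one of the two problems if and only if it can be improved for the other. Under the same assumption we obtain a deterministic $O^*((2+\eps)^k)$-time algorithm for \nksat{}, and we lower the base $2$ in Szeider's bound for satisfiability parameterized by maximum deficiency.
\end{abstract}

\section{Introduction}

Let $F$ be a CNF formula, that is, a multiset of clauses, none of which contains a literal together with its complement. We write $V(F)$ for its set of variables and $\sat(F)$ for the largest number of clauses that one truth assignment satisfies. In the bipartite graph $B_F$, a variable is adjacent to the clauses in which it occurs, with either sign. The size of a maximum matching of $B_F$ is the \emph{matching number} $\nu(F)$. Each matched variable can be used to satisfy its partner, so $\sat(F)\ge\nu(F)$. Our subject is the parameterization of \textsc{MaxSat} above this bound.

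\begin{center}
\fbox{~\begin{minipage}{0.9\textwidth}
\nksat

\emph{Instance}: A CNF formula $F$ and an integer $\alpha$.

\emph{Parameter}: $k=\alpha-\nu(F)$.

\emph{Question}: Can $\alpha$ clauses of $F$ be satisfied simultaneously?
\end{minipage}~}
\end{center}

The study of \textsc{MaxSat} above guaranteed values was begun by Mahajan and Raman \cite{MR}. Crowston, Gutin, Jones, Raman, Saurabh and Yeo \cite{CGJRSY} introduced \nksat{} and solved it deterministically in time $O^*((2e)^{2k+O(\log^2k)})$ and with randomization in expected time $O^*(8^{k+O(\sqrt k)})$. (The notation $O^*$ hides factors polynomial in the input size.) Basavaraju, Francis, Ramanujan and Saurabh \cite{BFRS} accelerated the bottleneck of these algorithms, which gives $O^*(4^k)$. Alferov, Bliznets and Brilliantov \cite{ABB} then reached $O^*(2.83^k)$ using the Gallai--Edmonds decomposition. To our knowledge this is the best earlier bound.

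Our main result, Theorem~\ref{thm:main}, is a randomized algorithm for \nksat{} that has one-sided error, runs in time $O^*(2^k)$ and uses polynomial space. As in \cite{CGJRSY}, we reduce the problem by preprocessing and branching to the following one.

\begin{center}
\fbox{~\begin{minipage}{0.9\textwidth}
\nksc

\emph{Instance}: A family $\cS$ of $m$ subsets of an $n$-element set $U$, and an integer $k$.

\emph{Parameter}: $k$.

\emph{Question}: Is there $T\subseteq\cS$ with $|\bigcup T|\ge|T|+k$?
\end{minipage}~}
\end{center}

When $\bigcup\cS=U$, the question is whether $n-k$ members of $\cS$ suffice to cover $U$. Exchanging the roles of sets and elements gives the $(m-k)$-\textsc{Hitting Set} problem of \cite{CGJRSY,GJY}.

We solve \nksc{} in randomized time $O^*(2^k)$. In other words, \SC{} with budget $t$ takes time $O^*(2^{n-t})$, which improves Nederlof's bound $O^*(2^{(1-\Omega((t/n)^4))n})$ \cite{Ned}. For sets of size at most $d$ we get $O^*(2^{(1-1/d)n})$ in polynomial space, where Alman, Li and Pratt \cite{ALP} obtained $2^{(1-1/d+O(d^{-3/2}))n}$ in exponential space. Our algorithm evaluates a randomized inclusion--exclusion sum modulo $2$. The idea of making most terms of such a sum vanish, and listing the others, is due to Bj\"orklund and Husfeldt \cite{BH}, and ordering the sets of a solution by an extreme element goes back to Koivisto \cite{Koi}. We give the random coefficients a staircase pattern. This lets plain backtracking list the nonzero terms, while the sum stays nonzero with constant probability however many solutions there are.

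We then ask whether the base $2$ is optimal. A smaller base would give an $O^*((2-\eps)^n)$-time algorithm for \SC{} with sets of arbitrary size. No such algorithm is known, and one would refute the Log-Set Cover Conjecture of Krauthgamer and Trabelsi \cite{KT}, which is still open \cite{CMZ}. For the converse we use the following statement.
\begin{quote}
(S) For every constant $a$, the satisfiability of a 3-CNF formula with $N$ variables and at most $aN$ clauses can be decided deterministically in time $2^{o(N)}$.
\end{quote}
Proofs of (S) were recently announced by OpenAI \cite{OAI} and by Anthropic; see \cite[Theorem 2.1]{CMZ}. It has already been used to solve \SC{} with sets of any fixed size in subexponential time \cite{CMZ} (see also \cite{KKN}). We have not verified these announcements, so we name (S) as a hypothesis wherever we need it. The main result does not use it. Assuming (S), we show in Theorem~\ref{thm:equiv} that \nksat{} has a randomized $O^*(c^k)$-time algorithm for some $c<2$ if and only if \SC{} has a randomized $O^*(c^n)$-time algorithm for some $c<2$. We also obtain a deterministic $O^*((2+\eps)^k)$-time algorithm for \nksat{}, for every $\eps>0$.

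A closely related result concerns the \emph{maximum deficiency} $\delta^*(F)=\max_{F'\subseteq F}(|F'|-|V(F')|)$, which equals $|F|-\nu(F)$. Szeider \cite{Sze} decided satisfiability in time $O^*(2^{\delta^*(F)})$; this is the case $\alpha=|F|$ of our problem. Assuming (S), our arguments give a randomized algorithm with a base below $2$ in this case (Corollary~\ref{cor:def}).

\paragraph{Organization of the rest of the paper.}
Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Sections~\ref{sec:pre} and~\ref{sec:branch} contain the reduction to \nksc{}, and Section~\ref{sec:sc} contains the algorithms for that problem. The main theorem is assembled in Section~\ref{sec:complete}. The equivalence with \SC{} is proved in Section~\ref{sec:opt}, and Section~\ref{sec:concl} records what remains open.

\section{Additional Terminology, Notation and Preliminaries}\label{sec:prelim}

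\noindent\textbf{Graphs.} We use Hall's theorem in its defect form.

\begin{lemma}\label{lem:hall}
If a bipartite graph with sides $A$ and $B$ satisfies $|N(X)|\ge|X|-d$ for all $X\subseteq A$, where $d\ge0$, then it has a matching of size at least $|A|-d$.
\end{lemma}

\noindent\textbf{CNF formulas.} We allow empty clauses, and we regard the copies of a clause as different objects. For a literal $z$, let $n(z)$ be the number of clauses containing $z$. For $X\subseteq V(F)$, let $F_X$ consist of the clauses in which a variable of $X$ occurs, and let $F[X]$ be $F_X$ with all other variables erased. We say that $F$ is \emph{$q$-expanding} if $|F_X|\ge|X|+q$ for all nonempty $X\subseteq V(F)$. If this holds for some $q\ge0$, then $\nu(F)=|V(F)|$.

\begin{theorem}[Szeider \cite{Sze}]\label{thm:sze}
The satisfiability of $F$ can be decided in time $O^*(2^{|F|-\nu(F)})$.
\end{theorem}

\noindent\textbf{Set systems.} Let $\cS$ be a family of subsets of $U$. A \emph{part} is a singleton or a nonempty subset of a member of $\cS$. A \emph{packing} is a family of disjoint parts, and its \emph{gain} is the sum of $|P|-1$ over its parts $P$. For $W\subseteq U$, let $\gain(W)$ be the largest gain of a packing inside $W$, and let $\cov(W)$ be the least number of parts that cover $W$. Then
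\[
\gain(W)=|W|-\cov(W)=\max_{T\subseteq\cS}\Big(\big|W\cap\textstyle\bigcup T\big|-|T|\Big),
\]
so \nksc{} asks whether $\gain(U)\ge k$. The function $\cov$ is monotone and subadditive, and adding an element to $W$ raises $\gain(W)$ by $0$ or $1$. If $\gain(U)\ge k\ge0$, then by removing elements from an optimal packing we obtain a packing of gain exactly $k$ with at most $2k$ elements in total. In particular, the problem takes polynomial time for bounded $k$.

\medskip
\noindent\textbf{Algorithms.} We write $[q]=\{1,\dots,q\}$. An algorithm has \emph{one-sided error} if it rejects all \no-instances and accepts each \yes-instance with probability at least $1/2$. The next two lemmas are not needed for the main result.

\begin{lemma}[Koana and Kumabe {\cite[Lemma 2.1]{KK}}]\label{lem:hash}
Given a set $V$ and integers $q,r$ with $2\le r\le\log q$, one can compute deterministically, in time $2^{O(q/r)}|V|^{O(1)}$, a family of maps $V\to[2rq]$ such that each subset of $V$ of size at most $q$ is mapped injectively by one of them.
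\end{lemma}

\begin{lemma}\label{lem:S}
Assume \textup{(S)}. The following problems can be solved deterministically in time $O^*(2^{o(N)})$:
\begin{enumerate}
\item[(a)] for each fixed $D$, \SC{} with $N$ elements and sets of size at most $D$;
\item[(b)] \textsc{MaxSat} with $N$ variables, each of which occurs in at most four clauses.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is \cite[Proposition 4.2]{CMZ}. In (b), a circuit of size $O(N)$ evaluates the nonempty clauses, counts the satisfied ones with a balanced tree of adders, and compares the count with a threshold. Introducing a variable for each gate gives a 3-CNF formula of size $O(N)$.
\end{proof}

\section{Preprocessing Rules}\label{sec:pre}

Our rules act on formulas that carry a set system on their clauses. An \emph{instance} is a triple $I=(F,\cS,\alpha)$, where $\cS$ is a list of subsets of $F$. Consider a truth assignment $\tau$, a sublist $T\subseteq\cS$ and a set $R\subseteq\bigcup T$. A clause is \emph{counted} if it is satisfied by $\tau$ or lies in $R$. The \emph{value} of $(\tau,T,R)$ is the number of counted clauses minus $|T|$. A \emph{solution} is a triple of value at least $\alpha$, and $I$ is a \yes-instance if it has one. The parameter is $k(I)=\alpha-\nu(F)$. Thus \nksat{} is the case $\cS=\emptyset$, and $k(I)\le0$ guarantees a solution with $T=R=\emptyset$.

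We say that $I'$ \emph{lifts} to $I$ if, whenever $I'$ has a solution $(\tau',T',R')$, the instance $I$ has a solution $(\tau,T,R)$ with $|R|\le|R'|$. (The control of $|R|$ is used only in Section~\ref{sec:opt}.) A rule that turns $I$ into $I'$ is \emph{valid} if $I'$ lifts to $I$, $I'$ is a \yes-instance whenever $I$ is, and $k(I')\le k(I)$.

To \emph{discharge} a clause is to delete it from $F$ and from the members of $\cS$, and to decrease $\alpha$ by one. This never increases the parameter. If a rule creates a clause with complementary literals, we discharge that clause afterwards. Such a clause is always satisfied, so we may ignore this final step in the proofs.

The first rule combines the first two rules of \cite{CGJRSY} with the transformation that is applied there to special instances.

\begin{krule}\label{r1}
Let $z$ be a literal of a variable in $V(F)$ with $n(z)\le1$, and let $D$ be the set of clauses containing $\bar z$. If $n(z)=0$, discharge the clauses of $D$. Otherwise let $c$ be the clause containing $z$. In each clause of $D$, replace $\bar z$ by the literals of $c-z$. Add the clauses of $D$ to each member of $\cS$ that contains $c$, append $D$ to $\cS$ as a new member, and discharge $c$.
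\end{krule}

\begin{lemma}
Rule~\ref{r1} is valid.
\end{lemma}
\begin{proof}
The case $n(z)=0$ is clear, so let $n(z)=1$. Take a solution $(\tau,T,R)$ of $I$. Use the same assignment and the same members in $I'$, and count all clauses that these members cover. If $z$ is true, or if $c$ was counted, then every counted clause other than $c$ remains counted. Otherwise add the new member $D$, after which every counted clause remains counted. In both cases the value drops by at most one, so $I'$ is a \yes-instance.

Conversely, let $(\tau',T',R')$ be a solution of $I'$, and let $T$ consist of the old members in $T'$.
\begin{itemize}
\item If $\tau'$ satisfies $c-z$, or $T'$ contains the new member, make $z$ false and put $R=R'\setminus D$.
\item Otherwise, if $R'$ meets $D$ and some member of $T$ contains $c$ in $I$, make $z$ false and put $R=(R'\setminus D)\cup\{c\}$.
\item In the remaining case, make $z$ true and put $R=R'$.
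\end{itemize}
In each case $R\subseteq\bigcup T$ holds in $I$, $|R|\le|R'|$, and all counted clauses remain counted. Moreover, $c$ is counted or the new member has been dropped. So the value rises by at least one.

Finally, let $x$ be the variable of $z$. Deleting $x$ and $c$ destroys at most two edges of a maximum matching of $B_F$. If it destroys two, they are $xd$ and $yc$ with $d\in D$, and we can replace them by $yd$. Hence $\nu$ drops by at most one.
\end{proof}

The fourth rule of \cite{CGJRSY} removes sets $X$ with $|F_X|=|X|+1$. Once every literal occurs twice, we can go a step further.

\begin{krule}\label{r2}
Suppose that Rule~\ref{r1} does not apply and $F$ is not $3$-expanding. Let $X\subseteq V(F)$ be an inclusion-minimal nonempty set with $|F_X|\le|X|+2$. If $F[X]$ is satisfiable, discharge the clauses of $F_X$. Otherwise replace $F_X$ by one clause $c^*$, consisting of the literals of $F_X$ whose variables lie outside $X$. Put $c^*$ in the members of $\cS$ that met $F_X$, and decrease $\alpha$ by $|F_X|-1$.
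\end{krule}

\begin{lemma}
Rule~\ref{r2} is valid and can be applied in polynomial time.
\end{lemma}
\begin{proof}
Each variable occurs in at least four clauses, so $|X|\ge2$. By minimality, $|F_Y|\ge|Y|+3$ for all nonempty $Y\subsetneq X$. Taking $|Y|=|X|-1$ shows that $|F_X|=|X|+2$.

We claim that $F[X]\setminus\{c\}$ is satisfiable for each clause $c$ of $F[X]$. Choose a literal $\bar z$ of $c$, with variable $x$, and two clauses $d_1,d_2$ that contain $z$. By Lemma~\ref{lem:hall}, $X\setminus\{x\}$ can be matched into the clauses of $F[X]$ other than $c,d_1,d_2$. There are exactly $|X|-1$ such clauses, so the matching satisfies all of them. Making $z$ true satisfies $d_1$ and $d_2$, which proves the claim.

If $F[X]$ is satisfiable, the rule is valid because the variables of $X$ occur only in $F_X$. Suppose that it is not. If a solution of $I$ counts all of $F_X$, then some clause of $F_X$ lies in $R$ or is satisfied by a variable outside $X$, so $c^*$ can be counted. Whether or not this happens, the value drops by at most $|F_X|-1$ on passing to $I'$.

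Conversely, take a solution of $I'$. If it satisfies $c^*$, choose $c\in F_X$ containing a true literal of $c^*$. If $c^*\in R'$, choose instead a clause $c\in F_X$ that lies in a member of $T'$, and replace $c^*$ by $c$ in $R'$. If $c^*$ is not counted, choose any $c\in F_X$. Satisfying $F[X]\setminus\{c\}$ now raises the value by at least $|F_X|-1$. As for the parameter, a matching that saturates $F_X$ has an edge from $F_X$ to a variable outside $X$, and this edge can be moved to $c^*$. So $\nu$ drops by at most $|F_X|-1$.

It remains to consider the running time. By Hall's theorem, a set $W\subseteq V(F)$ has no nonempty subset $X$ with $|F_X|\le|X|+2$ if and only if, for each $x\in W$, the set $W$ together with three further copies of $x$ can be matched into $F$. Starting from $W=V(F)$ and deleting variables as long as such a subset survives, we arrive at a minimal $X$. Since $\nu(F[X])=|X|$, Theorem~\ref{thm:sze} decides $F[X]$ in polynomial time.
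\end{proof}

Each rule removes a variable, adds at most one member to $\cS$, and does not increase the number of clauses. Thus we reach, in polynomial time, an instance to which neither rule applies. We call it \emph{reduced}. In a reduced instance, $F$ is $3$-expanding and every literal occurs at least twice.

\section{Branching Rule and Reduction to \nksc}\label{sec:branch}

For a literal $z$, let $I[z]$ be the result of discharging the clauses that contain $z$ and erasing $\bar z$ from the others. Then $I[z]$ lifts to $I$, and $I$ is a \yes-instance if and only if $I[z]$ or $I[\bar z]$ is.

\begin{brule}\label{b1}
If $I$ is reduced, $k(I)\ge1$ and $V(F)\ne\emptyset$, choose a variable $x$ and branch into $I[x]$ and $I[\bar x]$.
\end{brule}

\begin{lemma}\label{lem:drop}
Let $I$ be reduced and let $z$ be a literal. Then $k(I[z])\le k(I)-1$. If $n(z)\ge3$, then $k(I[z])\le k(I)-2$.
\end{lemma}
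\begin{proof}
We have $\nu(F)=|V(F)|$. A nonempty set $X$ of the other variables occurs in at least $|X|+3-n(z)$ clauses of $I[z]$. By Lemma~\ref{lem:hall}, the matching number drops by at most $1+\max\{0,n(z)-3\}$, while $\alpha$ drops by $n(z)\ge2$.
\end{proof}

The \emph{search tree} of $I$ is obtained by reducing the instance at each node and then applying Branching Rule~\ref{b1} if possible. A node at depth $i$ has parameter at most $k(I)-i$. A leaf with nonpositive parameter is a \yes-instance. Every other leaf has no variables. Its parameter is then $\alpha$, and it asks whether $\gain(F)\ge\alpha$ in the set system $(F,\cS)$. This is an instance of \nksc{} with the same parameter.

\begin{lemma}\label{lem:few}
A \yes-instance $I$ with $k(I)\le\kappa$, where $\kappa\ge0$, has a solution with $|T|\le|R|\le2\kappa$.
\end{lemma}
\begin{proof}
Some leaf of the search tree is a \yes-instance. If its parameter $k'$ is nonpositive, it has a solution with $R=\emptyset$. Otherwise it has a packing of gain $k'\le\kappa$ with at most $2k'$ elements, and we take these elements as $R$. Lift the solution to $I$, and keep in $T$ at most one member for each clause of $R$.
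\end{proof}

\section{Algorithms for \nksc}\label{sec:sc}

\subsection{Randomized Algorithm}

Let $U=[n]$ and $1\le k<n$, and put $p=n-k$. We first design a test that rejects when $\cov(U)>p$ and accepts with constant probability when $\cov(U)=p$.

Let $\cP$ consist of the singletons and the nonempty sets $S\cap[i]$ with $S\in\cS$ and $i\in[n]$. These are at most $(m+1)n$ parts. Put $\ell=\lceil\log_2n\rceil$, and for $j\in[p]$ define
\[
t_j=\min\{n,\;k+\ell+j\},\qquad \cP_j=\{P\in\cP:\max P\le t_j\}.
\]
Choose independent uniform bits $b_j$ and $r_j(P)$ for all $j\in[p]$ and $P\in\cP_j$, and put $r_j(P)=0$ for $P\in\cP\setminus\cP_j$. Working in $\mathrm{GF}(2)$, let
\[
f_j(X)=b_j+\sum_{P\in\cP,\ P\subseteq X}r_j(P),\qquad
\Phi=\sum_{X\subseteq U}\ \prod_{j=1}^pf_j(X).
\]

\begin{lemma}\label{lem:nonzero}
If $\cov(U)>p$, then $\Phi=0$. If $\cov(U)=p$, then $\Phi=1$ with probability at least $1/8$.
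\end{lemma}
\begin{proof}
Expand the product. A term selects $b_j$ or a member of $\cP$ for each $j$. If the selected members have union $W$, the term occurs for $2^{n-|W|}$ sets $X$, so it cancels unless $W=U$. This proves the first claim.

Let $\cov(U)=p$. A surviving term must then select $p$ distinct members of $\cP$, and no $b_j$. For $0\le j\le p$ and $\cA\subseteq\cP$ with $|\cA|=p-j$, let $\Phi_j(\cA)$ be the sum of $r_1(P_1)\cdots r_j(P_j)$ over all $(P_1,\dots,P_j)\in\cP^j$ that cover $U$ together with $\cA$. In such a tuple the $P_i$ are distinct and lie outside $\cA$. Hence $\Phi_p(\emptyset)=\Phi$, and for $j\ge1$,
\begin{equation}\label{eq:rec}
\Phi_j(\cA)=\sum_{P\in\cP\setminus\cA}r_j(P)\,\Phi_{j-1}(\cA\cup\{P\}).
\end{equation}

Take a partition of $U$ into $p$ parts. Replace each part $P$ that is not a singleton by $S\cap[\max P]$, where $P\subseteq S\in\cS$. This gives a cover $\cC\subseteq\cP$ whose $p$ members have distinct maxima. So at most $n-t_j=\max\{0,p-\ell-j\}$ of them lie outside $\cP_j$.

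Let $E_j$ be the event that $\Phi_j(\cA)=1$ for some $\cA\subseteq\cC$ of size $p-j$. The event $E_0$ is certain. Fix $r_1,\dots,r_{j-1}$ so that $E_{j-1}$ holds, and let $\cA$ be a witness. For $Q\in\cA$, equation \eqref{eq:rec} reads
\[
\Phi_j(\cA\setminus\{Q\})=r_j(Q)+\sum_{P\in\cP\setminus\cA}r_j(P)\,\Phi_{j-1}\big((\cA\setminus\{Q\})\cup\{P\}\big).
\]
The sum on the right involves no bit $r_j(Q')$ with $Q'\in\cA$. Therefore the values $\Phi_j(\cA\setminus\{Q\})$ for $Q\in\cA\cap\cP_j$ are independent uniform bits. Since $|\cA|=p-j+1$, there are at least $a_j=\min\{p-j+1,\ell+1\}$ of them, and $E_j$ holds with conditional probability at least $1-2^{-a_j}$. It follows that
\[
\Pr[\Phi=1]\ \ge\ \prod_{j=1}^p(1-2^{-a_j})\ \ge\ (1-p\,2^{-\ell-1})\prod_{i\ge1}(1-2^{-i})\ \ge\ \frac12\cdot\frac14.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:list}
The value $\Phi$ can be computed in polynomial space by a search that visits at most $(n+1)2^{k+\ell}$ nodes in expectation and spends polynomial time at each of them.
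\end{lemma}
\begin{proof}
Call a pair $(i,X)$ with $0\le i\le n$ and $X\subseteq[i]$ \emph{alive} if $f_j(X)=1$ for all $j$ with $t_j\le i$. The value $f_j(X)$ depends only on $X\cap[t_j]$. Hence, if $(i,X)$ is alive and $i\ge1$, then so is $(i-1,X\cap[i-1])$. The alive pairs thus form a binary tree with root $(0,\emptyset)$, which we traverse depth first. The value $\Phi$ is the parity of the number of its nodes at depth $n$.

For fixed $X$, the bits $b_j$ make $f_1(X),\dots,f_p(X)$ independent and uniform. At least $i-k-\ell$ indices $j$ have $t_j\le i$. So the expected number of nodes at depth $i$ is at most $2^i\cdot2^{-(i-k-\ell)}=2^{k+\ell}$.
\end{proof}

\begin{theorem}\label{thm:rand}
\nksc{} can be solved with one-sided error in time $O^*(2^k)$ and polynomial space.
\end{theorem}
\begin{proof}
Run the search of Lemma~\ref{lem:list}, but reject if it visits more than $16(n+1)2^{k+\ell}$ nodes. Otherwise accept exactly when $\Phi=1$. This test takes time $O^*(2^k)$. By Lemma~\ref{lem:nonzero} and Markov's inequality, it never accepts if $\gain(U)<k$, and it accepts with probability at least $1/8-1/16$ if $\gain(U)=k$.

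Apply the test $16$ times to the restriction of the set system to $[i]$, for each $i$ with $k<i\le n$, and accept if some run accepts. If $\gain(U)<k$, then $\gain([i])<k$ for all $i$. If $\gain(U)\ge k$, then $\gain([i])=k$ for some $i>k$, because $\gain([i])$ grows in steps of at most one.
\end{proof}

Putting $k=n-t$, and noting that sets of size at most $d$ force $t\ge n/d$, we get the following.

\begin{corollary}
\SC{} with $n$ elements and budget $t\le n$ can be solved with one-sided error in time $O^*(2^{n-t})$ and polynomial space. For sets of size at most $d$, time $O^*(2^{(1-1/d)n})$ suffices.
\end{corollary}

\subsection{Deterministic Algorithm}

Here we treat the large parts of a packing by dynamic programming and the small ones by Lemma~\ref{lem:S}.

\begin{lemma}\label{lem:outside}
Assume \textup{(S)}, and fix $d\ge1$ and $\eps>0$. Suppose that an instance of \nksc{} is given with a set $X\subseteq U$ such that $|X|\le2k$ and $|S\setminus X|\le d$ for all $S\in\cS$. Then it can be solved deterministically in time $O^*(2^{|X|+\eps k})$.
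\end{lemma}
\begin{proof}
We may assume that $k$ is large. Apply Lemma~\ref{lem:hash} to $V=U\setminus X$ with $q=2k$ and a constant $r$ so large that it takes time $O^*(2^{\eps k/3})$. For each of the maps, form a new instance by identifying the elements of $V$ that have the same image. A packing in a new instance gives a packing of the same gain in the old one, by choosing preimages. A packing with at most $2k$ elements survives under one of the maps. So it suffices to solve the new instances. In each of them $|U|\le(4r+2)k$, and the hypothesis on $X$ still holds.

Choose a constant $D$ so large that $U$ has at most $2^{\eps k/3}$ subsets of size at most $dk/D$. Let $\mathcal W$ be the family of all $W\subseteq U$ with $|W\setminus X|\le dk/D$. It is closed under subsets and has at most $2^{|X|+\eps k/3}$ members. Compute $\cov(W)$ for all $W\in\mathcal W$ from the recurrence $\cov(W)=1+\min_P\cov(W\setminus P)$, where $W\neq\emptyset$ and $P$ ranges over the singletons of $W$ and the nonempty sets $S\cap W$. For each $W\in\mathcal W$, use Lemma~\ref{lem:S}(a) to compute, in time $O^*(2^{o(k)})$, the least number of parts of size at most $D$ that cover $U\setminus W$. Accept if the two numbers sum to at most $|U|-k$ for some $W$.

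Acceptance implies $\cov(U)\le|U|-k$. Conversely, a packing of gain exactly $k$ has at most $k/D$ parts of size greater than $D$. Their union lies in $\mathcal W$ and makes the algorithm accept.
\end{proof}

\begin{theorem}\label{thm:det}
Assume \textup{(S)}. For every $\eps>0$, \nksc{} can be solved deterministically in time $O^*((2+\eps)^k)$.
\end{theorem}
\begin{proof}
Greedily find a maximal packing of parts of size greater than $d$. Let $a$ be its gain and $X$ its union. If $a\ge k$, accept. Otherwise $|X|\le(1+1/d)a<(1+1/d)k$, and $|S\setminus X|\le d$ for all $S\in\cS$ by maximality. Take $d$ large and apply Lemma~\ref{lem:outside}.
\end{proof}

\section{Complete Algorithm, Correctness and Analysis}\label{sec:complete}

Given $(F,\alpha)$ with $k=\alpha-\nu(F)\ge1$, traverse the search tree of $(F,\emptyset,\alpha)$ depth first. Accept at a leaf with nonpositive parameter. At every other leaf run the algorithm of Theorem~\ref{thm:rand} or of Theorem~\ref{thm:det}, and accept if it does. If no leaf leads to acceptance, reject.

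By Sections~\ref{sec:pre} and~\ref{sec:branch}, the input is a \yes-instance if and only if some leaf is. In particular, one-sided error at the leaves gives one-sided error overall. All instances in the tree have polynomial size, and by Lemma~\ref{lem:drop} the tree has depth at most $k$. Suppose that a leaf with parameter $k'$ costs $O^*(c^{k'})$, where $c\ge2$. A leaf at depth $i$ then costs $O^*(c^k2^{-i})$, and the numbers $2^{-i}$ sum to one over the leaves of a full binary tree. The total time is therefore $O^*(c^k)$, and we have proved our main result.

\begin{theorem}\label{thm:main}
\nksat{} can be solved by a randomized algorithm with one-sided error in time $O^*(2^k)$ and polynomial space. Assuming \textup{(S)}, it can also be solved deterministically in time $O^*((2+\eps)^k)$, for every $\eps>0$.
\end{theorem}

\section{Optimality of the Base}\label{sec:opt}

In this section, algorithms are randomized with bounded error. We tacitly repeat each subroutine polynomially many times, so that with high probability all calls are answered correctly.

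\begin{theorem}\label{thm:equiv}
Consider the following statements.
\begin{enumerate}
\item[(i)] \nksat{} can be solved in time $O^*(c^k)$ for some $c<2$.
\item[(ii)] \nksc{} can be solved in time $O^*(c^k)$ for some $c<2$.
\item[(iii)] \SC{} with $n$ elements can be solved in time $O^*(c^n)$ for some $c<2$.
\end{enumerate}
Then \textup{(i)} implies \textup{(ii)}, and \textup{(ii)} implies \textup{(iii)}. Assuming \textup{(S)}, all three are equivalent.
\end{theorem}

The first implication uses the reduction from the kernel lower bound of \cite{CGJRSY}. Given $(U,\cS)$, take a variable $x_S$ and a clause $(\bar x_S)$ for each $S\in\cS$, and a clause $\bigvee_{S\ni u}x_S$ for each $u\in\bigcup\cS$. The resulting formula has $\nu(F)=m$ and $\sat(F)=m+\gain(U)$. The second implication holds because $k\le n$.

For the converse we must speed up both the leaves of the search tree and the branching. By Lemma~\ref{lem:drop}, the branching is slow only when every literal occurs exactly twice. We treat such formulas in two ways, depending on the number of variables.

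\subsection{Instances without Variables}

\begin{lemma}\label{lem:leaves}
Assuming \textup{(S)}, statement \textup{(iii)} implies statement \textup{(ii)}.
\end{lemma}
\begin{proof}
Suppose that \SC{} takes time $c_0^n(n+m)^b$ with $1<c_0<2$. Let $\eta>0$ be a small constant, let $d=\lceil2/\eta\rceil$, and assume $k\ge1/\eta$. Construct the packing from the proof of Theorem~\ref{thm:det}, with gain $a<k$ and union $X$. If $a\le(1-\eta)k$, then $|X|\le(1-\eta/2)k$, and Lemma~\ref{lem:outside} solves the instance in time $O^*(2^{(1-\eta/4)k})$.

Otherwise extend the packing greedily by parts of size two, and accept if its gain reaches $k$. If it does not, fewer than $\eta k$ pairs are added. The union $Z$ of the extended packing then has size at most $(1+3\eta)k$, and no part has two elements outside $Z$.

In a \yes-instance, $U$ has a partition into at most $|U|-k$ parts. Only $O(1/\eta)$ of them have more than $\eta k$ elements in $Z$. Guess members of $\cS$ that contain these parts, delete the elements of the guessed members, and lower the budget $|U|-k$ by their number. Let $s$ be the remaining budget, and let $Z'$ and $Y$ be what remains of $Z$ and of $U\setminus Z$.

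Fix a linear order on $Y$. List the remaining parts in the order of their elements in $Y$, starting with those that have none. Cut the list into $t=O(1/\eta)$ blocks, each containing at most $2\eta k$ elements of $Z'$. The blocks split $Y$ into intervals $Y_1,\dots,Y_t$, some possibly empty. Guess these intervals and the numbers $s_1,\dots,s_t$ of parts in the blocks, subject to $\sum s_i\le s$. Altogether there are polynomially many guesses.

For each guess, form a \SC{} instance with universe $Z'\cup\{e_1,\dots,e_t\}$, where the $e_i$ are new elements, with budget $t$, and with the sets
\[
W\cup\{e_i\}\qquad\text{for }i\in[t],\quad W\subseteq Z',\quad |W|\le2\eta k,\quad \cov(W\cup Y_i)\le s_i.
\]
A cover by $t$ sets uses exactly one set for each $i$. By subadditivity it shows that $\cov(Z'\cup Y)\le s$, and hence that the input is a \yes-instance. For the right guess, the blocks provide such a cover.

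Since $\gain(W\cup Y_i)\le|W|$, Theorem~\ref{thm:rand} tests the condition on $W$ in time $O^*(2^{2\eta k})$. There are $2^{O(\eta\log(1/\eta))k}$ candidates $W$. The total time is $O^*\big(c_0^{(1+3\eta)k}\,2^{O(\eta\log(1/\eta))k}\big)$, where the constant in the last exponent depends only on $b$. For small $\eta$ the base is less than $2$.
\end{proof}

\subsection{Instances with Few Variables}

Call an instance \emph{$C$-small} if every literal occurs exactly twice and $|V(F)|\le Ck(I)$.

\begin{lemma}\label{lem:small}
Assume \textup{(S)}, and suppose that instances without variables can be solved in time $O^*(c_1^k)$ with $1\le c_1<2$. For every $C$ there is $c_2<2$ such that $C$-small instances can be solved in time $O^*(c_2^k)$.
\end{lemma}
\begin{proof}
Let $k=k(I)\ge1$, and let $\eps>0$ be a small constant. First explore the search tree, discarding each node of parameter less than $\eps k$ and solving the leaves that remain. These leaves have depth at most $(1-\eps)k$, so this takes time $O^*(2^{(1-\eps)k}c_1^{\eps k})$. If $I$ is a \yes-instance but none of these leaves is, then some discarded node is a \yes-instance. By Lemma~\ref{lem:few} and lifting, $I$ then has a solution with $|R|\le2\eps k$.

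We look for such a solution directly. Let $E$ be the set of empty clauses; there are at most $4Ck$ other clauses. For each $Q\subseteq F\setminus E$ with $|Q|\le2\eps k$, compute $h=\alpha-\sat(F\setminus Q)$ by Lemma~\ref{lem:S}(b). If $h\le2\eps k$, use Theorem~\ref{thm:rand} to test whether $\gain(Q\cup E)\ge h$, and accept if so.

Acceptance is correct, since the satisfied clauses of $F\setminus Q$ lie outside $Q\cup E$. If a solution has $|R|\le2\eps k$, then $Q=R\setminus E$ gives $h\le|R|-|T|\le\gain(Q\cup E)$ and $h\le2\eps k$, so we accept. This second phase takes time $O^*(2^{k/2})$ when $\eps$ is small enough in terms of $C$.
\end{proof}

\subsection{Instances with Many Variables}

We need one more rule, which removes a redundant occurrence of a literal.

\begin{krule}\label{r3}
Suppose that $I$ is reduced and that a clause $A$ contains three distinct literals $u,v,w$ such that every clause containing $\bar u$ contains $v$ or $\bar w$. Erase $v$ from $A$.
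\end{krule}

\begin{lemma}
Rule~\ref{r3} is valid.
\end{lemma}
\begin{proof}
Every solution of $I'$ is a solution of $I$. A solution of $I$ can fail in $I'$ only if $v$ is the sole true literal of $A$. In that case $v$ and $\bar w$ are true, so making $u$ true loses no clause and satisfies $A-v$. The new formula is $2$-expanding and has the same variables, so $\nu$ is unchanged.
\end{proof}

Rules~\ref{r1}--\ref{r3} can be applied exhaustively in polynomial time, since each application removes a variable or shortens the formula.

A \emph{move} is a polynomial-time randomized procedure that sets one or two variables of $I$. It outputs the resulting instance $I'$ and a number $g\in\{1,2\}$ with $k(I')\le k(I)-g$. Its \emph{payoff} is the expectation of the random variable that equals $2^g$ if $I'$ is a \yes-instance and $0$ otherwise. Tossing a coin in Branching Rule~\ref{b1} guarantees payoff $1$ on a \yes-instance. We now do better, by counting critical clauses in the sense of Paturi, Pudl\'ak and Zane \cite{PPZ}.

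\begin{lemma}\label{lem:move}
There are constants $C,\xi>0$ such that, if $k(I)\ge1$, Rules~\ref{r1}--\ref{r3} do not apply, and $I$ is not $C$-small, then we can make a move whose payoff is at least $1+\xi$ whenever $I$ is a \yes-instance.
\end{lemma}
\begin{proof}
If some literal has $n(z)\ge3$, output $(I[z],2)$ with probability $1/3$ and $(I[\bar z],1)$ with probability $2/3$. By Lemma~\ref{lem:drop} this is a move, and its payoff is at least $4/3$. From now on every literal occurs exactly twice and $n=|V(F)|>Ck$, where $k=k(I)$. Put
\[
L=10^6,\qquad\gamma_0=10^{-12},\qquad C=4/\gamma_0,\qquad\beta=10^{-5},\qquad\lambda=10^{-3}.
\]

Let $I$ be a \yes-instance. Call a variable $x$ \emph{flexible} if both $I[x]$ and $I[\bar x]$ are \yes-instances, and \emph{rigid} otherwise. Let $\gamma n$ be the number of flexible variables. The \emph{blind move} outputs $(I[z],1)$ for a uniformly random literal $z$, and it has payoff $1+\gamma$. We will construct an \emph{informed move}, defined from the formula alone, whose payoff is at least $5/4$ if $\gamma\le\gamma_0$. This suffices. Indeed, make the informed move with probability $\gamma_0/4$ and the blind move otherwise. The payoff is at least $(1-\gamma_0/4)(1+\gamma_0)\ge1+\gamma_0/2$ if $\gamma>\gamma_0$, and at least $1+\gamma_0/16$ if $\gamma\le\gamma_0$.

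\medskip\noindent\textbf{Typical variables.} Assume $\gamma\le\gamma_0$. By Lemma~\ref{lem:few}, we can fix a solution $(\tau,T,R)$ with $|T|\le2k$. Let $\Sigma$ be its set of counted clauses. Flipping a variable loses at most two clauses and some variable is rigid, so the value is at most $\alpha+1$. As $\alpha=n+k$, we get $|\Sigma|\le n+4k$.

A clause is \emph{critical} for $x$ if it is not in $R$ and its only true literal belongs to $x$. Flipping a rigid variable lowers the value. So each rigid $x$ has a critical clause $c(x)$, and if it has only one, then all four clauses of $x$ lie in $\Sigma$. The clauses $c(x)$ are distinct. Let $K$ be the rest of $\Sigma$; then $|K|\le\gamma n+4k\le2\gamma_0n$.

A clause is \emph{short} if it has at most $L$ literals, and \emph{long} otherwise. A literal is \emph{mixed} if it lies in one short and one long clause. Call $x$ \emph{typical} if it is rigid, $c(x)$ is its only critical clause, $c(x)$ is short, and $x$ occurs in no short clause of $K$. A second critical clause of a variable lies in $K$, and there are at most $4n/L$ long clauses. So the number of variables that are not typical is at most
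\[
\gamma n+|K|+4n/L+L|K|\le\beta n.
\]
A typical variable $x$ has two properties.
\begin{enumerate}
\item[(T1)] Each short clause in which $x$ occurs has exactly one true literal, since it lies in $\Sigma\setminus K$.
\item[(T2)] The true literal of $x$ is mixed, since its clause other than $c(x)$ lies in $K$ and so is long.
\end{enumerate}
Call a variable \emph{evident} if it occurs in a unit clause or exactly one of its literals is mixed.

\medskip\noindent\textbf{Case 1: at least $\lambda n$ variables are evident.} Pick one of them uniformly at random. Let $z$ be its literal in a unit clause if there is one, and its mixed literal otherwise. Output $(I[z],1)$. If the variable is typical, then $z$ is true under $\tau$ by (T1) and (T2). The payoff is at least $2(1-\beta/\lambda)>5/4$.

\medskip\noindent\textbf{Case 2: fewer than $\lambda n$ variables are evident.} Put $\mu=\lambda+\beta$. At least $(1-\mu)n$ variables are typical and not evident. Both literals of such a variable are mixed, so the short clauses have total length at most $2n+2\mu n$. The clauses $c(x)$ of these variables are short and have at least two literals each. Hence at most $4\mu n$ of them have more than two literals, and at least $(1-5\mu)n$ have exactly two. The short clauses of size other than two therefore have total length at most $12\mu n$.

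Call a variable \emph{linear} if each of its literals $z$ lies in one clause of size two and in one long clause, which we denote by $A(z)$. We have shown that all but $13\mu n$ variables are linear. A \emph{link} is a clause $\bar u\vee v$ on two linear variables. It is \emph{plain} if $A(u)=A(v)$ and $A(\bar u)=A(\bar v)$. The variables that are not linear have at most $52\mu n$ occurrences, so at least $(1-65\mu)n\ge n/2$ variables lie in two links.

We claim that no variable lies in two plain links $\bar u\vee v$ and $\bar v\vee w$. Otherwise $u,v,w\in A(v)$ and $\bar u,\bar v,\bar w\in A(\bar v)$. If $u=w$, then two variables occur in only four clauses, although $F$ is $3$-expanding. If $u\ne w$, then Rule~\ref{r3} applies to $A(v)$, because $\bar u$ occurs only in $\bar u\vee v$ and $A(\bar v)$. This proves the claim, and so at least $n/4$ links are not plain.

Pick one of the links that are not plain uniformly at random. (If there is none, which can happen only when $\gamma>\gamma_0$ or $I$ is a \no-instance, make the blind move.) Replacing $(u,v)$ by $(\bar v,\bar u)$ if necessary, write it as $\bar u\vee v$ with $A(u)\ne A(v)$. With probability $1/3$ make $u$ and $v$ true and put $g=2$. With probability $2/3$ make them false and put $g=1$.

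The first choice discharges four clauses: the link, $A(u)$, $A(v)$ and the short clause containing $u$. The second discharges three or four. In both cases at most three of the discharged clauses contain other variables, so the other $n-2$ variables can still be matched. Thus the parameter drops by at least $g$. Finally, at most $2\beta n$ links contain no typical variable. For all other links, (T1) shows that $u$ and $v$ have the same value under $\tau$. The payoff is at least $\frac43(1-8\beta)>5/4$.
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
It remains to derive (i) from (S) and (iii). Take $C$ and $\xi$ from Lemma~\ref{lem:move}. By Lemmas~\ref{lem:leaves} and~\ref{lem:small}, $C$-small instances can be solved in time $O^*(c_2^k)$ with $c_2<2$.

Let the input have parameter $k\ge1$. A \emph{walk} alternates between applying Rules~\ref{r1}--\ref{r3} exhaustively and making the move of Lemma~\ref{lem:move}. It stops at an instance $J$ that is $C$-small or has nonpositive parameter. Let $G$ be the sum of the numbers $g$ along the walk. Then $0\le G\le k+1$ and $k(J)\le k-G$, and $J$ lifts to the input.

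Put $c_3=2/\sqrt{1+\xi}$, so that $c_3^g\ge2^g/(1+\xi)$ for $g\in\{1,2\}$. If the input is a \yes-instance, induction along the walk gives
\[
\sum_{j=0}^{k+1}c_3^{\,j}\,\Pr[\,G=j\text{ and }J\text{ is a \yes-instance}\,]\ \ge\ 1.
\]
So for some $j$ this probability is at least $c_3^{-j}/(k+2)$. For each $j$, perform $\lceil3(k+2)c_3^{\,j}\rceil$ independent walks, and solve $J$ whenever $G=j$. Accept if a \yes-instance is found. The running time is $O^*(\sum_jc_3^{\,j}c_2^{\,k-j})=O^*(\max\{c_2,c_3\}^k)$.
\end{proof}

\begin{corollary}\label{cor:def}
Assuming \textup{(S)}, there is $c<2$ such that the satisfiability of a CNF formula $F$ can be decided in randomized time $O^*(c^{\delta^*(F)})$.
\end{corollary}
\begin{proof}
Start with $\alpha=|F|$, so that $k=\delta^*(F)$. All rules, branches and moves preserve the equation $\alpha=|F|$. An instance without variables that has $\alpha=|F|\ge1$ is a \no-instance, since $\gain(F)<|F|$. So the proof of Lemma~\ref{lem:small} goes through with $c_1=1$, and the preceding proof needs neither (iii) nor Lemma~\ref{lem:leaves}.
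\end{proof}

\section{Conclusion}\label{sec:concl}

We have solved \nksat{} in randomized time $O^*(2^k)$ and polynomial space. This matches the best known bound for its special case \SC{}, and under (S) the two bounds can only be improved together.

Two questions remain. Our deterministic algorithm relies on (S) and loses an arbitrarily small constant in the base; we do not know whether Theorem~\ref{thm:rand} can be derandomized with no loss. Also, Koana and Kumabe \cite{KK} proved that \SC{} can be solved in time $O^*(2^{o(n)})$ if and only if $\mathrm{FPT}=\mathrm{W}[1]$. Hence a deterministic $O^*(2^{o(k)})$-time algorithm for \nksat{} would imply $\mathrm{FPT}=\mathrm{W}[1]$. We do not know whether the converse holds.

\end{document}
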